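\documentclass[10pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\m{\mathbb}
\def\mc{\mathcal}

\begin{document}
\title{A short construction of a surface with $q=2$\\
and canonical map of degree $16$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Rito's theorem that there is a minimal surface of general
type with $p_g=3,$ $q=2,$ $K^2=16$ whose canonical map has degree $16.$
Our surface is the quotient of the product of the Fermat quartic and a curve of
genus $5$ by a free action of $\m Z_2^2.$

\noindent 2020 MSC: 14J29.
\end{abstract}

\section{Introduction}

Suppose that the canonical map $\phi$ of a smooth minimal surface of general type $S$
is generically finite, of degree $d.$ Beauville \cite{Be1} bounded $d$ by means of
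the inequalities
$$d\,(p_g-2)\leq K_S^2\leq 9\,(1-q+p_g).$$
They give $d\leq 9$ for $q\geq 3$ and $d\leq 18$ for $q=2.$
Persson \cite{Pe} found a regular surface with $d=16,$ and the first irregular
surface with $d>8$ is due to Rito.

\begin{theorem}[\cite{Ri}]\label{main}
There exists a smooth minimal surface of general type $S$ with
$p_g=3,$ $q=2$ and $K_S^2=16$ whose canonical map is a morphism of degree $16$
onto $\m P^2.$
\end{theorem}

Rito starts from a $\m Z_2^3$-covering of the plane branched over two conics and their
four common tangents. He shows that its $24$ singular points form an even set of nodes,
takes the associated double covering, and studies the bicanonical curves through the
nodes to prove that $p_g$ does not increase. We know of no other proof in the literature.
Irregular examples with $q=1$ were found later, with $d=24$ by Gleissner, Pignatelli and
Rito \cite{GPR} and with $d=16$ by Nguyen Bin \cite{Ng}; see \cite{MP} for a survey.

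Here we prove Theorem \ref{main} with a different construction, in which all
varieties are smooth and no theory of branched coverings is needed. We take two canonical
curves $C\subset\m P^2$ and $D\subset\m P^4,$ with coordinates $x_1,x_2,x_3$ and
$y_1,y_2,y_3,s,t,$ and divide $C\times D$ by an even number of simultaneous sign changes
$(x_k,y_k)\mapsto(-x_k,-y_k).$ The invariant $1$-forms correspond to $s,t$ and the
invariant $2$-forms to $x_1y_1,$ $x_2y_2,$ $x_3y_3.$ These three products have no common
zero, because at any point at most one $x_k$ and at most one $y_k$ vanish.
Hence $d=K^2=16.$

The method is not new. Free quotients of products of curves appear in
\cite[Exercise X.13(4)]{Be2} and were studied systematically by Catanese \cite{Ca1},
who describes their canonical maps by means of characters in \cite{Ca2}.
The closest work is \cite{GPR}, where such quotients, presented as $\m Z_2^4$- and
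$\m Z_2^3$-coverings of ruled surfaces, give $(q,d)=(0,32)$ and $(1,24).$ There too the
degree is found by checking that three canonical curves have no common point.
Fallucca and Gleissner \cite{FG} compute with explicit invariant forms, as we do,
for regular quotients of a product of two Fermat septics.
What we add is a choice of curves and action that gives $q=2$ and makes every
verification immediate. We do not claim that the resulting surface is
isomorphic to one of those in \cite{Ri}.

\bigskip
\noindent{\bf Notation}

The ground field is $\m C.$ For a smooth projective surface $S$ we write
$q=h^0(\Omega_S^1)$ and $p_g=h^0(\Omega^2_S).$ Forms on a factor of a product
are identified with their pullbacks to the product.

\section{Forms on canonical curves}\label{forms}

We use the adjunction formula in the following standard form.

\begin{proposition}\label{adj}
Let $X\subset\m P^n$ be a smooth curve which is the complete intersection of
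$F_1=\cdots=F_{n-1}=0,$ where $\deg F_j\geq 2$ and $\sum\deg F_j=n+2.$ Then $X$ is connected,
and there is an isomorphism $\ell\mapsto\omega_\ell$ from the space of linear forms
onto $H^0(X,\Omega^1_X)$ such that:
\begin{enumerate}
\item for $\ell\neq 0,$ the divisor of $\omega_\ell$ is the hyperplane section $\ell=0;$
\item $g^*\omega_\ell=\omega_{g^*\ell}$ for every $g\in{\rm SL}_{n+1}(\m C)$
that fixes each polynomial $F_j.$
\end{enumerate}
\end{proposition}

\begin{proof}
Let $z_0,\ldots,z_n$ be the coordinates and put
$\Theta:=\sum(-1)^iz_i\,dz_0\wedge\cdots\widehat{dz_i}\cdots\wedge dz_n.$
The adjunction isomorphism $\mc O_X(1)\cong\Omega^1_X$ is given by the Poincar\'e residue
$$\ell\longmapsto\omega_\ell:={\rm Res}_X\,\frac{\ell\,\Theta}{F_1\cdots F_{n-1}}.$$
As $X$ is a complete intersection with no linear equation, it is connected and
$H^0(\mc O_X(1))$ is the space of linear forms \cite[Exercise III.5.5]{Ha}.
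This gives the isomorphism and 1., while 2. follows from $g^*\Theta=\det(g)\,\Theta.$
\end{proof}

\section{The construction}

\noindent{\bf Step 1}\\
Define $C\subset\m P^2$ and $D\subset\m P^4$ by
$$C:\ x_1^4+x_2^4+x_3^4=0,\qquad\qquad D:\ y_k^2=s^2+kt^2,\quad k=1,2,3.$$
No point of $D$ has $s=t=0,$ since all the $y_k$ would vanish too. Moreover:
\begin{equation}\label{key}
\begin{array}{l}
\text{at each point of $C$ at most one of $x_1,x_2,x_3$ vanishes;}\\
\text{at each point of $D$ at most one of $y_1,y_2,y_3$ vanishes.}
\end{array}
\end{equation}
The first assertion is clear, and the second holds because $y_i=y_j=0$ with
$i\neq j$ forces $s=t=0.$

The Fermat quartic $C$ is smooth. To see that $D$ is a smooth curve, suppose that
$\sum\lambda_k\,d(y_k^2-s^2-kt^2)=0$ at a point of $D.$ The coefficient of $dy_k$
gives $\lambda_ky_k=0,$ so by (\ref{key}) at most one $\lambda_k$ is nonzero. If there were
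one, the coefficients of $ds$ and $dt$ would give $s=t=0.$ So the three differentials
are independent.

Thus Proposition \ref{adj} applies to both curves, and $\deg K_C=4,$ $\deg K_D=8.$\\

\noindent{\bf Step 2}\\
The group
$$G:=\{(\epsilon_1,\epsilon_2,\epsilon_3)\in\{\pm1\}^3:\
\epsilon_1\epsilon_2\epsilon_3=1\}\cong\m Z_2^2$$
acts on $C$ and on $D$ by
$$x_k\mapsto\epsilon_kx_k,\qquad y_k\mapsto\epsilon_ky_k,\qquad
s\mapsto s,\qquad t\mapsto t.$$
A nontrivial element has $\epsilon_i=\epsilon_j=-1$ and $\epsilon_k=1,$ where
$\{i,j,k\}=\{1,2,3\}.$ Its fixed locus in $\m P^4$ is the union of the plane $y_i=y_j=0$ and
the line $s=t=y_k=0,$ and by Step 1 neither meets $D.$ So $G$ acts freely on $D,$
hence on $C\times D.$ The quotient
$$S:=(C\times D)/G$$
is a smooth projective surface, and $\pi:C\times D\to S$ is \'etale of degree $4.$
Since $\pi^*K_S=K_{C\times D}$ is ample, so is $K_S.$ Therefore $S$ is minimal of
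general type, and
$$K_S^2=\frac14K_{C\times D}^2=\frac14\cdot2\cdot4\cdot8=16.$$

\noindent{\bf Step 3}\\
As $\pi$ is \'etale, the holomorphic forms on $S$ are the $G$-invariant ones on $C\times D.$
By the K\"unneth formula,
$$H^0(\Omega^1_{C\times D})=H^0(\Omega^1_C)\oplus H^0(\Omega^1_D),\qquad
H^0(\Omega^2_{C\times D})=H^0(\Omega^1_C)\otimes H^0(\Omega^1_D).$$
Proposition \ref{adj} gives the bases $\omega_{x_1},\omega_{x_2},\omega_{x_3}$ on $C$
and $\omega_{y_1},\omega_{y_2},\omega_{y_3},\omega_s,\omega_t$ on $D.$
The matrices of Step 2 have determinant $1$ and fix the equations of both curves.
Hence $G$ fixes $\omega_s,\omega_t$ and multiplies $\omega_{x_k},\omega_{y_k}$ by $\epsilon_k.$
The characters $\epsilon_1,\epsilon_2,\epsilon_3$ of $G$ are distinct and of order $2,$ so
$$H^0(\Omega^1_S)=\langle\omega_s,\ \omega_t\rangle,\qquad
H^0(\Omega^2_S)=\langle\omega_{x_1}\wedge\omega_{y_1},\ \omega_{x_2}\wedge\omega_{y_2},\
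\omega_{x_3}\wedge\omega_{y_3}\rangle.$$
In particular $q=2$ and $p_g=3.$\\

\noindent{\bf Step 4}\\
The form $\omega_{x_k}\wedge\omega_{y_k}$ vanishes exactly where $x_ky_k=0.$
By (\ref{key}), at each point of $C\times D$ this happens for at most two of the three
indices $k.$ So $|K_S|$ has no base points, and the canonical map is the morphism
$$\phi=(x_1y_1:x_2y_2:x_3y_3):S\longrightarrow\m P^2.$$
Since $\phi^*\mc O_{\m P^2}(1)=\mc O_S(K_S)$ is ample, $\phi$ is finite, hence surjective, and
$$\deg(\phi)=K_S^2=16.$$
This proves Theorem \ref{main}.\qed

\begin{remark}
As a check, the degree can also be found by counting a general fibre.
The points of $C\times D$ over a general $(a_1:a_2:a_3)\in\m P^2$ are given by
$$(x_1:x_2:x_3)=\Big(\frac{a_1}{y_1}:\frac{a_2}{y_2}:\frac{a_3}{y_3}\Big),\qquad
\sum_{k=1}^3\frac{a_k^4}{(s^2+kt^2)^2}=0.$$
The last equation has $8$ solutions $(s:t),$ and there are $8$ points of $D$ over each.
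These $64$ points form $16$ orbits under $G.$
\end{remark}

\end{document}
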